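\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\uH}{\mathbb H}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\haf}{\tfrac12}
\newcommand{\nsc}{\nu_{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\im}{Im}
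\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$L$-functions and the semicircle law]
{Rankin--Selberg $L$-functions, Toeplitz Operators and the Semicircle Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the symmetric matrix formed by the $L$-functions
$L(s,f\otimes g\otimes\chi)$, where $f$ and $g$ run over newforms of prime
level $p$ and $\chi$ is the Legendre symbol. We prove that its eigenvalues
obey Wigner's semicircle law when $s-1/2$ tends to zero more slowly than
$1/\log p$, and that the same law governs the derivatives of high order at
$s=1/2$. For the central values themselves we obtain less: at least one
sixth of the eigenvalues are as large as this law predicts. The proof
realizes the matrix as a Toeplitz operator whose symbol is a combination of
asymptotically free involutions.
\end{abstract}
\maketitle

\section{Introduction}

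\subsection{Cusp forms}
Let $\uH$ be the upper half plane and $d\mu$ the hyperbolic measure on it.
We write $y=\im z$ and $e(z)=e^{2\pi iz}$. Fix an even integer $k\geq4$ and
let $p$ be a large prime. We denote by $S$ the space of cusp forms of weight
$k$ for $\Gamma_0(p)$, with the inner product
$\langle f,g\rangle=\int_{\Gamma_0(p)\backslash\uH}f\bar g\,y^kd\mu$.

Let $H\subset S$ be the set of newforms
$f(z)=\sum\lambda_f(n)n^{(k-1)/2}e(nz)$ with $\lambda_f(1)=1$. Both $\dim S$
and $|H|$ are equal to $N+O(1)$, where
$$N=(k-1)p/12.$$
As usual, a newform is counted with its harmonic weight
$$\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}.$$
Unless stated otherwise, limits are taken as $p\to\infty$. All constants may
depend on $k$.

The statistical theory of such families deals mostly with numbers attached
to one form, for example with Hecke eigenvalues (see \cite{Se}, \cite{CDF}).
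A Rankin--Selberg $L$-function is attached to a pair of forms. Its values
over the family therefore make up a matrix, and we are interested in the
spectrum of this matrix.

\subsection{Rankin--Selberg matrices}
Let $\chi$ be the Legendre symbol modulo $p$. For $f,g\in H$ consider
\begin{equation}\label{L}
L(s,f\otimes g\otimes\chi)=(1-p^{-2s})\zeta(2s)
\sum_{n\geq1}\frac{\chi(n)\lambda_f(n)\lambda_g(n)}{n^s}.
\end{equation}
This is an entire $L$-function of degree $4$ and conductor $p^4$. We put
$L_\infty(s)=(p/2\pi)^{2s}\Gamma(s)\Gamma(s+k-1)$ and
$$\Lambda(s,f,g)=\frac{L_\infty(s)}{L_\infty(\haf)}\,
L(s,f\otimes g\otimes\chi).$$
The function $\Lambda$ is invariant under $s\mapsto1-s$, and its value at
$1/2$ is the central value of \eqref{L}. We define the {\it Rankin--Selberg
matrix}
\begin{equation}\label{A}
A(s)=\Bigl(\sqrt{N\omega_f\omega_g}\ \Lambda(s,f,g)\Bigr)_{f,g\in H}.
\end{equation}
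For real $s$ it is real and symmetric.

By the integral of Rankin and Selberg, the entries of $A(s)$ are matrix
elements of an operator in the basis of Hecke eigenforms. In the theory of
quantum chaos, matrix elements in an eigenbasis are compared with the
entries of a random matrix, and their cyclic products are expected to be
described by free probability (see \cite{PFK}). We would like to know
whether $L$-functions behave in this way.

The arithmetic literature treats Rankin--Selberg values either one at a time
(for recent bounds, see \cite{HY}, \cite{W}) or one row at a time, through
moments and non-vanishing theorems (see \cite{KMV2}). Such information does
not determine the spectrum: a matrix without zero entries may have rank one.
We know of no earlier result on the distribution of the eigenvalues of
\eqref{A}, or on its rank.

\subsection{Results}
For a Hermitian matrix $B$, let $\nu(B)$ be the probability measure which
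gives equal mass to each eigenvalue. We denote by
$$d\nsc=\frac1{2\pi}\sqrt{4-t^2}\,dt,\qquad |t|\leq2,$$
the semicircle law, and by $\dist$ the L\'evy distance, which metrizes weak
convergence.

\begin{theorem}\label{near}
Let $\dl=\dl(p)>0$ satisfy $\dl\to0$ and $\dl\log p\to\infty$. Then
$$\nu\bigl(p^{-\dl}(2\dl)^{3/2}A(\haf+\dl)\bigr)\longrightarrow\nsc.$$
\end{theorem}

At the central point the derivatives of odd order vanish. For even $j\geq0$
we set
$$A_j=b_j\,A^{(j)}(\haf),\qquad
b_j=\frac{(j+1)\sqrt{2j+3}}{(\log p)^{j+3/2}}.$$

\begin{theorem}\label{der}
As $j\to\infty$ through even integers,
$$\limsup_{p\to\infty}\ \dist\bigl(\nu(A_j),\nsc\bigr)\longrightarrow0.$$
\end{theorem}

\begin{theorem}\label{cen}
For all large $p$, at least $N/6$ eigenvalues of $A_0$ exceed $10^{-4}$ in
absolute value.
\end{theorem}

Since the weights $\omega_f$ do not affect the rank, we obtain the following
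statement on linear independence.

\begin{corollary}
For all large $p$, the matrix
$\bigl(L(\haf,f\otimes g\otimes\chi)\bigr)_{f,g\in H}$ has rank at least
$N/6$. For every $\eps>0$ and every sufficiently large even $j$, the matrix
$\bigl(\Lambda^{(j)}(\haf,f,g)\bigr)_{f,g\in H}$ has rank at least
$(1-\eps)N$ for all large $p$.
\end{corollary}

These results suggest the following.

\begin{conjecture}\label{conj}
For every even $j\geq0$ we have $\nu(A_j)\to\nsc$.
\end{conjecture}

We do not prove this conjecture. In particular, for the central values
themselves we fall short of the semicircle law, and Theorem \ref{cen} is
what we can show.

\subsection{Remarks}
1) Every term of the Dirichlet series in \eqref{L} contributes a matrix of
rank at most one. Hence the first $o(p)$ terms have no influence on the
limiting spectrum, although they usually dominate the entries. For this
reason the theorems cannot be obtained by approximating the $L$-function by
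a short Dirichlet polynomial.

2) We write $A(s)$ as a sum over the cusps of the modular group. We can
compute the $r$-th moment of a sum over about $p^{1/r}$ cusps, whereas the
central value involves about $p$ of them. This is the obstacle to Conjecture
\ref{conj}. Differentiation moves the weight to the beginning of the sum.
This effect was used by Conrey \cite{C} for zeros on the critical line, and
by Kowalski, Michel and VanderKam \cite{KMV1} for non-vanishing.

3) The passage from a symbol to the spectrum of its Toeplitz operator is in
the tradition of Szeg\H{o}'s theorem (see \cite{BG}). The relation between
Toeplitz operators for the modular group and free products was studied by
R\u{a}dulescu \cite{R}. Our moment computation follows the combinatorial
proof of Voiculescu's free central limit theorem (\cite{V}, \cite{NS}), in
the operator-valued form familiar from band matrices \cite{Sh}. The
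character sums in Section \ref{arith} have the shape of the necklace sums
which Kunisky \cite{Ku} introduced to study freeness in Paley graphs. We
bound them by Katz's middle convolution \cite{Ka}, and claim no priority for
these bounds.

\section{The method}

We first realize $A(s)$ as a Toeplitz operator. We then state the estimates
that we need, deduce the theorems from them, and finally prove the
estimates.

For an operator $B$ on a finite-dimensional Hilbert space, $\tr B$ denotes
the trace {\it divided by the dimension}, and $\|B\|_q=(\tr|B|^q)^{1/q}$.
The ordinary trace is denoted by $\Tr$.

\subsection{Vector-valued forms}
Let $G=PSL_2(\bz)$ and let $\CF$ be its standard fundamental domain. The
group $G$ acts on $X=\bp^1(\Fp)$ through $PSL_2(\Fp)$. We denote by $\rho$
the permutation representation on $\bc^X$. Put
$J(\g,z)=(cz+d)^k|cz+d|^{-k}$, where $(c,d)$ is the bottom row of $\g$. Let
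$\CH$ be the Hilbert space of functions $F:\uH\to\bc^X$ which are square
integrable on $\CF$ and satisfy
$$F(\g z)=J(\g,z)\rho(\g)F(z),\qquad\g\in G.$$

For each $x\in X$ choose $\g_x\in G$ with $\g_xx=\infty$. To $f\in S$ we
attach $f^*(z)=p^{-k/2}z^{-k}f(-1/pz)$ and the vector $F\in\CH$ with
components $F_x=y^{k/2}f^*|_k\g_x$. Explicitly,
\begin{equation}\label{Fx}
F_x(z)=(y/p)^{k/2}f\Bigl(\frac{z-x}p\Bigr)\qquad\text{for }x\in\Fp.
\end{equation}
This identifies $S$ isometrically with the space of those $F\in\CH$ for
which $y^{-k/2}F$ is holomorphic.

The orthogonal projection $\Pi:\CH\to S$ is given by the Bergman kernel
(see \cite[Chapter 6]{Mi}):
$$\Pi F(z)=\int_\uH\kappa(z,w)F(w)\,d\mu(w),\qquad
\kappa(z,w)=\frac{k-1}{4\pi}
\Bigl(\frac{2i\sqrt{\im z\,\im w}}{z-\bar w}\Bigr)^k.$$
We have $|\kappa(z,w)|\asymp e^{-kd(z,w)/2}$, where $d$ is the hyperbolic
distance. Since $k\geq4$, the kernel is integrable in each variable.

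For a cusp $\al=a/c\in\bp^1(\mathbb Q)$ in lowest terms, put
$y_\al(z)=y/|cz-a|^2$. The {\it height} $h(z)=\max_\al y_\al(z)$ is
$G$-invariant and equals $y$ on $\CF$. At most one of the numbers $y_\al(z)$
exceeds $1$, and by \cite[Lemma 2.10]{I}
\begin{equation}\label{count}
\#\{\al:\ y_\al(z)>t\}\leq1+10/t.
\end{equation}

Consider the Hecke points $z_x=p\cdot\g_xz$, $x\in X$. The list of the
numbers $y_\al(z_x)$ coincides with the list
\begin{equation}\label{list}
p\,y_\al(z)\quad(\al\equiv x\bmod p),\qquad
p^{-1}y_\al(z)\quad(\al\not\equiv x\bmod p).
\end{equation}
It suffices to check this for $x=\infty$ and $z_x=pz$, where one separates
the cases $p\nmid a$ and $p\mid a$. It follows that {\it the cusps with
$y_\al(z)>1/p$ are distinct modulo $p$}.

\subsection{Toeplitz operators}
Let $n_u$ be the translation $x\mapsto x+u$ and let
$\tau=\sum_u\chi(u)e(u/p)$ be the Gauss sum. We set
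$$U=\tau^{-1}\sum_{u\in\Fp}\chi(u)\rho(n_u),\qquad
U_x=\rho(\g_x)^{-1}U\rho(\g_x).$$
The operator $U$ multiplies the function $e(-nx/p)$ on $\Fp$ by $\chi(n)$,
and it kills the delta function at $\infty$. Thus $U$ is Hermitian, and
$1-U^2$ is a projection of rank $2$.

Since $U$ commutes with the maps $x\mapsto a^2x+b$, the operator $U_x$ does
not depend on the choice of $\g_x$, and
$\rho(\g)U_x\rho(\g)^{-1}=U_{\g x}$. For a cusp $\al$ we write
$U_\al=U_{\al\bmod p}$.

The operator $\sum_xU_x$ commutes with a doubly transitive group, has zero
diagonal and kills the constants. Therefore $\sum_xU_x=0$. From
$\Tr U_x^2=p-1$ and double transitivity we now get
$\Tr U_xU_{x'}=-(p-1)/p$ for $x\neq x'$. In particular
\begin{equation}\label{bessel}
\Bigl\|\sum_xa_xU_x\Bigr\|_2^2\leq\sum_x|a_x|^2.
\end{equation}

By a {\it symbol} we mean a measurable function
$\Phi:\uH\to\mathrm{End}(\bc^X)$, of at most polynomial growth in $h(z)$,
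such that $\Phi(\g z)=\rho(\g)\Phi(z)\rho(\g)^{-1}$. It defines the Toeplitz
operator $T(\Phi):F\mapsto\Pi(\Phi F)$ on $S$. This operator is Hermitian if
$\Phi$ is.

Let $E(z,s)=\sum_\al y_\al(z)^s$ be the Eisenstein series for $G$. Put
$\zeta^*(2s)=\pi^{-s}\Gamma(s)\zeta(2s)$ and $E^*(z,s)=\zeta^*(2s)E(z,s)$.
We define
$$\Phi_s(z)=p^{-1/2}\sum_{x\in X}E^*(z_x,s)\,U_x,\qquad
v=\frac3\pi\cdot\frac{\Gamma(k-\haf)^2}{\Gamma(k)\Gamma(k-1)}.$$

\smallskip
\noindent{\bf Basic identity.} {\it In the orthonormal basis $f/\|f\|$,
$f\in H$, the compression of $v^{-1/2}T(\Phi_s)$ to the space of newforms
has the matrix $A(s)$.}
\smallskip

To see this, let $\re s>1$. By \eqref{list} and the relation $\sum_xU_x=0$,
$$\sum_xE(z_x,s)U_x=(p^s-p^{-s})\sum_\al y_\al(z)^sU_\al.$$
Let $F,F'$ correspond to $f,g\in H$. Unfolding and using \eqref{Fx}, we find
\begin{align*}
\int_\CF\sum_\al y_\al^s\langle U_\al F,F'\rangle\,d\mu
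&=\int_{0\leq\re z\leq1}y^s\langle UF,F'\rangle\,d\mu\\
&=\frac{p^s\,\Gamma(s+k-1)}{(4\pi)^{s+k-1}}
\sum_n\frac{\chi(n)\lambda_f(n)\lambda_g(n)}{n^s}.
\end{align*}
Hence
$\langle T(\Phi_s)F,F'\rangle=p^{-1/2}(4\pi)^{1-k}L_\infty(\haf)
\Lambda(s,f,g)$. This continues analytically in $s$, because cusp forms
decay exponentially. It remains to divide by $\|f\|\,\|g\|$ and to note that
$L_\infty(\haf)^2=p\,\Gamma(k-1)^2Nv$.

The newforms span a subspace of bounded codimension in $S$. By interlacing,
the compression changes the number of eigenvalues in any interval by $O(1)$.
From now on we work on the whole of $S$.

\subsection{Model symbols}\label{model}
We call a family of functions $\phi$, indexed by infinitely many primes $p$,
{\it admissible} if each $\phi$ is supported in $[0,\log p)$, is
non-negative and non-increasing there, and
$$\int\phi^2\leq1,\qquad\phi(0)\to0.$$
To such a family we attach the Hermitian symbols
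$$\Psi_\phi(z)=\sum_\al c_\al(z)U_\al,\qquad
c_\al(z)=y_\al(z)^{1/2}\phi\bigl(-\log y_\al(z)\bigr).$$
For $u\geq0$, let $\phi^{u}$ be the function $\phi$ cut off to $[0,u)$.

Group the cusps by the integer part of $-\log y_\al$. Then \eqref{count} and
\eqref{bessel} give, uniformly in $z$,
\begin{gather}
c_\al\leq\phi(0),\qquad\sum_\al c_\al^2\ll1,\qquad
\sum_{y_\al>e^{-u}}c_\al\ll\phi(0)e^{u/2},\label{sizes}\\
\|\Psi_\phi(z)\|_2\ll1,\qquad
\|\Psi_\phi(z)-\Psi_{\phi^u}(z)\|_2^2\ll\phi(0)^2+\int_u^\infty\phi^2.
\label{tail}
\end{gather}
The two examples we need are, for $0\leq t<\log p$,
$$\phi_\dl(t)=\sqrt{2\dl}\,e^{-\dl t},\qquad
\phi_j(t)=\frac{b_j}{j+1}(\log p-t)^{j+1}.$$

We measure symbols by the norm
$$\CN(\Phi)^2=\int_\CF\|\Phi(z)\|_2^2\ y^{-2}\,d\mu(z).$$
For $R\geq1$, let $\eta_R$ be the characteristic function of the set
$h(z)\leq R$. Put $T_R=T(\eta_R)$, so that $0\leq T_R\leq1$.

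The proofs rest on the following three groups of estimates.

\medskip
\noindent{\bf Approximation bounds.} For $\dl$ as in Theorem \ref{near}, and
for fixed even $j$,
\begin{equation}\label{approx}
\CN\Bigl(\frac{\sqrt{2\dl}}{p^\dl\zeta^*(1+2\dl)}\,\Phi_{1/2+\dl}
-\Psi_{\phi_\dl}\Bigr)\to0,\qquad
\CN\bigl(b_j\Phi^{(j)}_{1/2}-\Psi_{\phi_j}\bigr)\to0.
\end{equation}
Here $\Phi^{(j)}_s$ is the $j$-th derivative in $s$.

\medskip
\noindent{\bf Perturbation bounds.} For every $R$ there is a constant $C_R$
such that, for $p$ large in terms of $R$ and all Hermitian symbols
$\Phi,\Phi'$,
\begin{gather}
\tr(1-T_R)\leq1/R,\qquad\|T(\Phi)T_R\|_2\leq C_R\,\CN(\Phi),\label{pert1}\\
\dist\bigl(\nu(T(\Phi)),\nu(T(\Phi'))\bigr)
\leq4/R+C_R\,\CN(\Phi-\Phi')^{2/3}.\label{pert2}
\end{gather}

\medskip
\noindent{\bf Moment formulas.} Let $\phi,\phi'$ be admissible, and put
$B_\phi=T(\eta_{R(p)}\Psi_\phi)$, where $R(p)\to\infty$ sufficiently slowly.

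(i) We have
\begin{equation}\label{mom1}
\tr(B_\phi B_{\phi'})=v\int\phi\phi'+o(1).
\end{equation}

(ii) Let $r_0\geq2$ be even, and suppose that $\phi$ is supported in
$[0,r_0^{-1}\log p)$. Then, for $1\leq r\leq r_0$,
\begin{equation}\label{mom2}
\tr(B_\phi^r)=\Bigl(v\int\phi^2\Bigr)^{r/2}\int t^r\,d\nsc+o(1).
\end{equation}

Note that $\CN(\Psi_\phi-\eta_{R(p)}\Psi_\phi)\to0$ by \eqref{tail}.

\subsection{Proof of Theorems \ref{near} and \ref{der}}
Both theorems follow from one statement.

\begin{proposition}\label{general}
Let $\phi$ be admissible, with $\int_0^{\eps\log p}\phi^2\to1$ for every
$\eps>0$. Let $\Phi$ be Hermitian symbols with $\CN(\Phi-\Psi_\phi)\to0$.
Then $\nu(v^{-1/2}T(\Phi))\to\nsc$.
\end{proposition}

\begin{proof}
Choose $u=o(\log p)$ with $\int_0^u\phi^2\to1$. Formula \eqref{mom2} applies
to $\phi^u$ for every $r$, and by a diagonal argument one function $R(p)$
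serves all $r$. The measure $\nsc$ is determined by its moments, so
$\nu(v^{-1/2}B_{\phi^u})\to\nsc$. By \eqref{tail} we have
$\CN(\Phi-\eta_{R(p)}\Psi_{\phi^u})\to0$. Now apply \eqref{pert2} with an
arbitrarily large fixed $R$.
\end{proof}

Under the assumptions of Theorem \ref{near} the family $\phi_\dl$ is
admissible, and for $0<\eps\leq1$
$$\int_0^{\eps\log p}\phi_\dl^2=1-p^{-2\eps\dl}\to1.$$
Since $\zeta^*(1+2\dl)\sim(2\dl)^{-1}$, the theorem follows from
\eqref{approx}, the proposition and the basic identity.

Suppose that Theorem \ref{der} fails. Then there are $\eps_0>0$ and even
$j_n\to\infty$ such that, for each $n$, infinitely many primes satisfy
$\dist(\nu(A_{j_n}),\nsc)\geq\eps_0$. Among them choose $p_n>p_{n-1}$ so
large that $\phi_{j_n}(0)$ and the second norm in \eqref{approx} are below
$1/n$. Along the primes $p_n$ the family $\phi_{j_n}$ is admissible, and for
$0<\eps\leq1$
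\begin{equation}\label{mass}
\int_0^{\eps\log p}\phi_j^2=1-(1-\eps)^{2j+3}.
\end{equation}
This tends to $1$ for $j=j_n$, so the proposition gives a contradiction.

\subsection{Proof of Theorem \ref{cen}}
We test the central matrix against its short part. Let $\phi$ be the
function $\phi_j$ with $j=0$, and let $u=\frac14\log p$. Put
$$M=T(b_0\Phi_{1/2}),\qquad B=B_\phi,\qquad B'=B_{\phi^u}.$$
By \eqref{mass}, $\int_0^u\phi^2=\theta$, where $\theta=37/64$. The moment
formulas give
$$\|B\|_2^2\to v,\qquad\tr(BB')\to\theta v,\qquad
\|B'\|_4^4\to2\theta^2v^2.$$

Fix $R$ and put $D=T_RMT_R$. By \eqref{approx} and \eqref{pert1} we have
$\|D-T_RBT_R\|_2\to0$. In particular $\|D\|_2\leq v^{1/2}+o(1)$. Also
$$\|B'-T_RB'T_R\|_2\leq2\|B'\|_4\|1-T_R\|_4\ll R^{-1/4}.$$
Therefore
\begin{equation}\label{lower}
\tr(DB')=\tr(B\,T_RB'T_R)+o(1)=\theta v+O(R^{-1/4})+o(1).
\end{equation}

Let $c=10^{-4}$, and let $\beta$ be the proportion of eigenvalues of $M$
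which exceed $cv^{1/2}$ in absolute value. Since $T_R$ is a contraction, at
most this proportion of the singular values of $D$ exceed $cv^{1/2}$. By
H\"older's inequality,
$$\tr(DB')\leq\|D\|_{4/3}\|B'\|_4
\leq\bigl(\beta^{1/4}\|D\|_2+cv^{1/2}\bigr)\|B'\|_4.$$
Comparing with \eqref{lower} and letting $R\to\infty$, we obtain
$$\liminf\beta^{1/4}\geq(\theta^2/2)^{1/4}-c.$$
Since $(\theta^2/2)^{1/4}>0.6393$ and $6^{-1/4}<0.6390$, we have
$\liminf\beta>1/6$. The theorem now follows from the basic identity.

\subsection{Proof of the approximation bounds}
The constant term of $E^*(w,s)$ is
$\zeta^*(2s)y^s+\zeta^*(2-2s)y^{1-s}$, and
$\zeta^*(1+2\dl)-(2\dl)^{-1}$ is holomorphic at $\dl=0$. Fix $s_0<1$. The
Fourier expansion gives, uniformly for $w\in\uH$ and $1/2\leq s\leq s_0$,
\begin{align*}
E(w,s)&=\sum_{y_\al(w)>1}y_\al(w)^s+O\bigl(h(w)^{1/2}\bigr),\\
\partial_s^jE^*(w,\haf)&=\sum_{y_\al(w)>1}y_\al(w)^{1/2}\,
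\frac{\log^{j+1}y_\al(w)}{j+1}+O_j\bigl(h(w)^{1/2}\log^j(3h(w))\bigr).
\end{align*}
Each sum has at most one term.

We take $w=z_x$ and write $h=h(z)$. By \eqref{list}, this term comes either
from a number $p\,y_\al(z)$ with $\al\equiv x$, or from the number $h/p$. In
the second case it is $O_j(h/p)$. Furthermore $h(z_x)\leq ph$, and by
\eqref{count}
$$\sum_xh(z_x)\leq(p+1)(1+h/p)+p\sum_{y_\al(z)>1/p}y_\al(z)
\ll p(h+\log p).$$
Hence \eqref{bessel} yields
\begin{gather}
\Bigl\|\frac{p^{1/2-s}}{\zeta^*(2s)}\Phi_s(z)
-\sum_{y_\al>1/p}y_\al^s\,U_\al\Bigr\|_2^2\ll h^2p^{1-2s}\log p,
\label{Es}\\
\Bigl\|\Phi^{(j)}_{1/2}(z)-\sum_{y_\al>1/p}y_\al^{1/2}\,
\frac{\log^{j+1}(py_\al)}{j+1}\,U_\al\Bigr\|_2^2\ll_jh^2(\log p)^{2j+1}.
\notag
\end{gather}

To pass to the model symbols we remove the term with $y_\al>1$, if there is
one. Its squared norm is $O(h^2)$ in the first sum and
$O_j(h^2(\log p)^{2j+2})$ in the second. Thus the squares of the two norms
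in \eqref{approx} are
$$O\bigl(\dl+\dl p^{-2\dl}\log p\bigr)\qquad\text{and}\qquad
O_j(1/\log p).$$
Both tend to zero.

\subsection{Proof of the perturbation bounds}
Let $h(w)\leq R$. Every unit ball contains $O_R(1)$ of the points $\g w$,
and all these points lie at distance at least $\log(h(z)/R)$ from $z$.
Comparing the sum with an integral, we get
\begin{equation}\label{kernel}
\sum_{\g\in G}|\kappa(z,\g w)|\ll_Rh(z)^{1-k/2}\ll h(z)^{-1}.
\end{equation}
On $\CF\times\CF$ the kernel of $\Pi$ is
$\sum_\g\kappa(z,\g w)J(\g,w)\rho(\g)$. By \eqref{kernel}, the
Hilbert--Schmidt norm of $\Phi\Pi\eta_R$ is $O_R(p^{1/2}\CN(\Phi))$. This
proves the second bound in \eqref{pert1}.

Next let $\Phi_1,\dots,\Phi_r$ be arbitrary symbols. We compose the kernels
and integrate over the diagonal. This gives
\begin{multline}\label{trace}
\tr\prod_{i=1}^rT(\eta_R\Phi_i)=\frac{p+1}{\dim S}\sum_{\g\in G}
\int_{\CF\times\uH^{r-1}}
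\tr\bigl(\Phi_1(z_1)\cdots\Phi_r(z_r)\rho(\g)\bigr)\\
\times\kappa(z_1,z_2)\cdots\kappa(z_r,\g z_1)\,J(\g,z_1)
\prod_i\eta_R(z_i)\,d\mu(z_i).
\end{multline}
The second line does not depend on $p$. By \eqref{kernel}, it is absolutely
integrable and summable over $\g$. Moreover $(p+1)/\dim S\to12/(k-1)$.

Take $r=1$ and $\Phi_1=1$. For fixed $\g\neq1$ and large $p$, the element
$\g$ has at most two fixed points in $X$, so $\tr\rho(\g)\to0$. By dominated
convergence, $\tr T_R\to1-3/(\pi R)$. This proves the first bound in
\eqref{pert1}.

Finally let $Q$ be the spectral projection of $T_R$ for the interval
$[\haf,1]$. Then $\tr(1-Q)\leq2/R$. For $W=T(\Phi-\Phi')$ we have
$$\|QWQ\|_2\leq2\|WT_R\|_2,\qquad\rank(W-QWQ)\leq\frac4R\dim S.$$
A Hermitian perturbation $W'$ moves the eigenvalue distribution by at most
$\|W'\|_2^{2/3}$ in the L\'evy distance, and also by at most
$\rank W'/\dim S$ (see \cite[Corollary A.41, Theorem A.43]{BS}). This proves
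\eqref{pert2}.

\subsection{Proof of the moment formulas}
Call a word $(x_1,\dots,x_r)$ {\it trivial} if it can be reduced to the
empty word by deleting pairs of equal neighbours. This means that it
represents the identity in a free product of copies of $\bz/2$.
Equivalently, it is constant on the pairs of some non-crossing pairing of
$\{1,\dots,r\}$. The following bounds are proved in Section \ref{arith}.

\medskip
\noindent{\bf Arithmetic bounds.} Let $\g\in PSL_2(\Fp)$. Put $\epsilon=1$
if $\g=1$ and the word $(x_1,\dots,x_r)$ is trivial, and $\epsilon=0$
otherwise. Then
\begin{align}
\tr\bigl(U_{x_1}\cdots U_{x_r}\rho(\g)\bigr)&=\epsilon+O_r(p^{-1/2}),
\label{free}\\
\tr\bigl(U_xU_{x'}\rho(\g)\bigr)&=O(p^{-1})\qquad\text{if }\g x\neq x.
\label{two}
\end{align}

We will evaluate the first line of \eqref{trace} for fixed $z_i$ and $\g$,
and then integrate.

\smallskip
{\it The covariance.} Let $c'_\al$ be the coefficients attached to $\phi'$,
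and fix $z,w\in\uH$. The function $P(\al)=(y_\al(w)/y_\al(z))^{1/2}$ is the
square root of a Poisson kernel, so it is continuous and positive on
$\bp^1(\mathbb R)$. Its average over the rotations about $z$ is the
spherical function $\Xi(z,w)$. This function depends only on $d(z,w)$ and
satisfies $0<\Xi\leq1$. Counting primitive lattice points in sectors of an
ellipse, we get
$$\sum_{y_\al(z)>e^{-t}}P(\al)=\Bigl(\frac3\pi\,\Xi(z,w)+o(1)\Bigr)e^t
\qquad(t\to\infty).$$

The numbers $\log y_\al(z)$ and $\log y_\al(w)$ differ by at most $d(z,w)$,
and the total variation of $\phi'$ is $2\phi'(0)$. Hence, with
$t_\al=-\log y_\al(z)$,
$$\sum_\al c_\al(z)c'_\al(w)=\sum_\al P(\al)e^{-t_\al}\phi(t_\al)\phi'(t_\al)
+O_{z,w}\bigl(\phi(0)\phi'(0)\bigr).$$
The function $\phi\phi'$ is monotone on $[0,\infty)$, tends to zero
uniformly, and has integral at most $1$. Partial summation therefore gives
\begin{equation}\label{cov}
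\sum_\al c_\al(z)c'_\al(w)=\frac3\pi\,\Xi(z,w)\int\phi\phi'+o(1).
\end{equation}

\smallskip
{\it Two symbols.} By \eqref{sizes}, the sums $\sum c_\al$ and $\sum c'_\al$
are $o(p^{1/2})$. Let $\g\neq1$. We use \eqref{free} for the at most two
cusps $\al$ with $c_\al(z)\neq0$ whose reduction is fixed by $\g$, and
\eqref{two} for the others. This shows that
$\tr(\Psi_\phi(z)\Psi_{\phi'}(w)\rho(\g))\to0$.

For $\g=1$ this trace equals
$\sum_{\al\equiv\al'}c_\al(z)c'_{\al'}(w)+o(1)$. Each residue class
contributes at most one non-zero term. If in this term $\al\neq\al'$, then
$y_\al(w)\leq1/p$ and $y_{\al'}(z)\leq1/p$, and so the term is
$O_{z,w}(\phi(0)\phi'(0)/p)$. Thus the trace is given by the right side of
\eqref{cov}.

All these traces are uniformly bounded, by \eqref{tail}.

\smallskip
{\it Several short symbols.} Let $\phi$ be as in (ii) and let $r\leq r_0$.
The cusps which occur in $\Psi_\phi(z_1),\dots,\Psi_\phi(z_r)$ satisfy
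$y_\al(z_1)\gg p^{-1/2}$. For large $p$ they are therefore distinct modulo
$p$. We expand the product and apply \eqref{free}. By \eqref{sizes}, the
total error is
$$\ll p^{-1/2}\bigl(\phi(0)p^{1/(2r_0)}\bigr)^r\leq\phi(0)^r.$$

There is no main term for $\g\neq1$. For $\g=1$ the main term is the sum of
$\prod c_{\al_i}(z_i)$ over trivial words. In a trivial word every letter
occurs an even number of times. If the word is compatible with two different
pairings, some letter occurs at least four times. By \eqref{sizes} and
Cauchy's inequality, such words contribute $O(\phi(0)^2)$. Using
\eqref{cov} we obtain
\begin{equation}\label{wick}
\tr\bigl(\Psi_\phi(z_1)\cdots\Psi_\phi(z_r)\bigr)
=\sum_\sigma\prod_{\{i,l\}\in\sigma}
\Bigl(\frac3\pi\,\Xi(z_i,z_l)\int\phi^2\Bigr)+o(1),
\end{equation}
where $\sigma$ runs over the non-crossing pairings.

When all $z_i$ are equal to $z$, the cusps which occur are distinct modulo
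$p$ for every $z$. The same expansion then shows that
$\|\Psi_\phi(z)\|_{r_0}\ll1$ uniformly in $z$. By H\"older's inequality, the
traces in \eqref{trace} are again uniformly bounded.

\smallskip
{\it Integration.} In both cases we may apply dominated convergence in
\eqref{trace}, first as $p\to\infty$ and then, in the surviving term $\g=1$,
as $R\to\infty$. The result is therefore also valid for any sufficiently
slowly growing $R(p)$. The number of non-crossing pairings is
$\int t^rd\nsc$. So it remains to show that, for each of them,
\begin{equation}\label{pairing}
\frac{12}{k-1}\int_{\CF\times\uH^{r-1}}
\prod_{\{i,l\}\in\sigma}\frac3\pi\,\Xi(z_i,z_l)\
\prod_{i=1}^r\kappa(z_i,z_{i+1})\,d\mu(z_i)=v^{r/2},
\end{equation}
where $z_{r+1}=z_1$.

By the mean value property of holomorphic functions in the disc model
centered at $z$,
\begin{equation}\label{mean}
\int_\uH\Xi(z,w)\kappa(z,w)\kappa(w,z')\,d\mu(w)=c_k\,\kappa(z,z')
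\end{equation}
with a constant $c_k$. To compute it, take $z=z'=i$. By rotation invariance
we may replace $\Xi(i,w)$ by $(\im w)^{1/2}$. Two beta integrals and the
duplication formula then give
$$c_k=\frac{k-1}{4\pi}\int_0^\infty\!\!\int_{\mathbb R}
\frac{(4y)^k\,y^{-3/2}}{(t^2+(1+y)^2)^k}\,dt\,dy
=\frac{\Gamma(k-\haf)^2}{\Gamma(k)\Gamma(k-1)}=\frac\pi3\,v.$$

Since $\kappa(z,z)\mu(\CF)=(k-1)/12$, this proves \eqref{pairing} for $r=2$.
If $r\geq4$, then $\sigma$ contains a pair $\{i,i+1\}$ with $2\leq i<r$. We
integrate over $z_{i+1}$ by \eqref{mean}, and then over $z_i$ by the
reproducing property. This removes the pair and produces the factor $v$.
Induction on $r$ completes the proof of \eqref{mom1} and \eqref{mom2}.

\subsection{Proof of the arithmetic bounds}\label{arith}
We begin with \eqref{free}. Deleting a factor $U_x^2$ changes $\tr$ by
$O(1/p)$, and for the empty word the claim is clear. So assume that $r\geq1$
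and $x_i\neq x_{i+1}$ for all $i$.

The matrix $\rho(\g)$ is a permutation matrix, and the entries of a product
of the $U_x$ are bounded by $1$. Reversing the numbering of the letters, it
therefore suffices to prove that
\begin{equation}\label{column}
\|U_{x_r}\cdots U_{x_1}\mathbf 1_{x_0}\|_{\ell^\infty(X)}\ll_rp^{-1/2}
\qquad\text{for }x_0\notin\{x_1,\dots,x_r\}.
\end{equation}

Put $\Sigma=\{x_0,\dots,x_r\}$. By a {\it sheaf} we mean a lisse $\ell$-adic
sheaf $\CG$ on $\bp^1\setminus\Sigma$ over $\Fp$ which is tame,
geometrically irreducible and pure of weight $0$. We extend its trace
function $t_\CG$ by zero to $X$, and we write $\iota_*$ for the middle
extension to $\bp^1$.

We use the following results of Katz \cite[\S\S2.8, 2.9, 3.3, 5.1]{Ka},
together with the purity theorem of Deligne \cite{D}. Let $x\in\Sigma$, and
move $x$ to $\infty$ by $\g_x$. Suppose that $\CG$ is ramified at two or
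more points other than $x$. Then there is a sheaf $\MC_x\CG$ with the same
property, the {\it middle convolution}. Its stalk at $t\notin\Sigma$ is the
geometric cohomology group
\begin{equation}\label{stalk}
H^1\bigl(\bp^1,\iota_*(\CG\otimes\mathcal L_{\chi(t-\,\cdot\,)})\bigr),
\end{equation}
twisted by the constant $-1/\tau$. Since $\chi$ is quadratic,
$\MC_x\MC_x\CG$ is geometrically isomorphic to $\CG$.

By the Lefschetz formula,
$U_xt_\CG(t)=t_{\MC_x\CG}(t)+O(p^{-1/2})$ for $t\notin\Sigma$. For
$t\in\Sigma\setminus\{x\}$ Deligne's theorem gives $U_xt_\CG(t)=O(1)$,
because the sheaf in \eqref{stalk} is irreducible and not geometrically
constant. Finally $U_xt_\CG(x)=0$. Thus
\begin{equation}\label{step}
\|U_xt_\CG-t_{\MC_x\CG}\|_{\ell^2(X)}\ll1,
\end{equation}
with a constant depending only on $r$ and the rank of $\CG$.

Let $n$ be this rank. For $x\in\Sigma$, let $e_x^+$ be the dimension of the
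inertia invariants of $\CG$ at $x$. Let $e_x^-$ be the same dimension after
twisting by the quadratic character of the inertia group. Put
$$m=\sum_{x\in\Sigma}(n-e_x^+)-2n,\qquad d_x=e_x^+-e_x^-.$$
The Euler--Poincar\'e formula, applied to \eqref{stalk}, gives
\begin{equation}\label{rank}
\rank\MC_x\CG=n+m+d_x\leq|\Sigma|\,n.
\end{equation}

Suppose that $n\geq2$. Then $\CG$ is ramified at three or more points, since
the geometric tame fundamental group of $\mathbb G_m$ is abelian. Hence all
the $\MC_x\CG$ are defined. The number $m$ is the dimension of
$H^1(\bp^1,\iota_*\CG)$. For $x\neq x'$, the number $m+d_x+d_{x'}$ is the
same dimension for the twist of $\CG$ by the quadratic Kummer sheaf ramified
at $x$ and $x'$. Both numbers are non-negative, and therefore
\begin{equation}\label{convex}
\rank\MC_x\CG+\rank\MC_{x'}\CG\geq2\rank\CG\qquad(x\neq x').
\end{equation}

Outside $\Sigma$, the function $p^{1/2}U_{x_1}\mathbf 1_{x_0}$ is the trace
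function of a sheaf $\CG_1$ of rank one, ramified exactly at $x_0$ and
$x_1$. So $\CG_2=\MC_{x_2}\CG_1$ is defined, and it has rank $2$ by
\eqref{rank}.

We continue with $\CG_{i+1}=\MC_{x_{i+1}}\CG_i$. Since $\MC_{x_i}\CG_i$ is
geometrically isomorphic to $\CG_{i-1}$, inequality \eqref{convex} shows by
induction that the ranks increase strictly. Thus every $\CG_i$ is defined.
By \eqref{rank}, its rank is $O_r(1)$.

The operators $U_x$ are contractions of $\ell^2(X)$, so \eqref{step} gives
$$\|p^{1/2}U_{x_r}\cdots U_{x_1}\mathbf 1_{x_0}-t_{\CG_r}\|_{\ell^2(X)}
\ll_r1.$$
Since $|t_{\CG_r}|\leq\rank\CG_r$, this proves \eqref{column}.

\smallskip
We turn to \eqref{two}. Lift $\g$ to $SL_2(\Fp)$. We can write
$U_x=\tau^{-1}\sum_u\chi(u)\rho(1+uZ)$, where $Z$ is a nilpotent matrix with
kernel $x$. Write $U_{x'}$ in the same way with a matrix $Z'$, and put
$g=(1+uZ)(1+u'Z')\g$. Then
$$\Tr g=a(u)+u'b(u),\qquad a(u)=\Tr\g+u\Tr(Z\g),$$
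where $b$ is a polynomial of degree at most one. The assumption
$\g x\neq x$ means that $a$ is not constant.

There are at most two pairs $(u,u')$ with $g=\pm1$. Indeed, for $x\neq x'$
the map $(u,u')\mapsto g$ is injective, and for $x=x'$ the element $g$ moves
$x$. For all other pairs, $\Tr\rho(g)=1+\chi((\Tr g)^2-4)$. We substitute
$t=u'b(u)$, noting that the sum over $u'$ vanishes if $b(u)=0$. This gives
\begin{multline*}
\Tr\bigl(U_xU_{x'}\rho(\g)\bigr)\\
=\tau^{-2}\sum_u\chi\bigl(ub(u)\bigr)
\sum_t\chi\bigl(t(t+a(u)-2)(t+a(u)+2)\bigr)+O(1).
\end{multline*}

For $a(u)\neq\pm2$, the inner sum is minus the trace of Frobenius on an
elliptic curve. These curves form a family with non-constant $j$-invariant.
The corresponding sheaf has rank two, weight one and bounded conductor, and
it is geometrically irreducible. It remains irreducible after a twist of
rank one. By Deligne's theorem the double sum is $O(p)$, which proves
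\eqref{two}.

\subsection{Fixed points to the right of the critical line}
The same estimates show that a limit law exists for fixed $s$ as well.

\begin{theorem}
For fixed $1/2<s<1$, the measures $\nu(p^{1/2-s}A(s))$ converge weakly to a
probability measure which is symmetric about the origin.
\end{theorem}

\begin{proof}
For $Y\geq2$ put $\Theta_Y=\eta_Y\sum_{y_\al>1/Y}y_\al^sU_\al$. By
\eqref{count}, the operator norm of $\Theta_Y(z)$ is bounded in terms of
$Y$. By \eqref{trace} and \eqref{free}, the moment $\tr T(\Theta_Y)^r$ tends
to
$$\frac{12}{k-1}\int_{\CF\times\uH^{r-1}}\ \sum_{(\al_1,\dots,\al_r)}\
\prod_{i=1}^r\eta_Y(z_i)\,y_{\al_i}(z_i)^s\,\kappa(z_i,z_{i+1})\,d\mu(z_i),$$
where the sum is over trivial words with $y_{\al_i}(z_i)>1/Y$. This vanishes
for odd $r$. Hence $\nu(T(\Theta_Y))$ converges to a symmetric measure with
compact support.

By \eqref{Es}, \eqref{bessel} and \eqref{count},
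$$\limsup_{p\to\infty}\
\CN\Bigl(\frac{p^{1/2-s}}{\zeta^*(2s)}\Phi_s-\Theta_Y\Bigr)^2
\ll_sY^{1-2s}.$$
Let $Y\to\infty$. By \eqref{pert2} and the basic identity, the measures in
the theorem form a Cauchy sequence in the L\'evy metric, which is complete.
Their limit is a limit of symmetric measures.
\end{proof}

\end{document}
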